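\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\crs}{cr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\hA}{\widehat{\mathcal{A}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[The quantum periplectic supergroup]{The quantum periplectic supergroup\\ away from roots of unity}
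\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the periplectic $q$-Brauer supercategory is isomorphic to the periplectic Brauer supercategory whenever $q$ is not a root of unity. We deduce that the finite dimensional representations of the quantum periplectic supergroup form a category equivalent to that of $P(n)$, by an equivalence which preserves characters. For generic $q$ this describes all finite dimensional weight modules over the quantized enveloping superalgebra of type $P$. The isomorphism comes from an explicit formula for the quantum crossing in a completion of the affine VW supercategory. As applications we obtain the decomposition numbers of the periplectic $q$-Brauer algebras and both fundamental theorems of invariant theory.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Quantum and classical Schur--Weyl duality}
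If $q\in\C^\times$ is not a root of unity, the Hecke algebra of type $A$ is isomorphic to the group algebra of the symmetric group. On the other side of Schur--Weyl duality, the quantum general linear group has the same category of finite dimensional representations as $GL(n)$, with the same characters. Questions about the quantum objects which do not involve the tensor product are thereby reduced to classical ones.

There are two standard explanations. One is complete reducibility, which leaves no room for a deformation. The other is the monodromy of the Knizhnik--Zamolodchikov equations, which are built from the quadratic Casimir element.

\subsection*{The problem in type $P$}
The periplectic Lie superalgebra $\fp(n)$ is the stabilizer of an odd nondegenerate form on $V=\C^{n|n}$. Its centralizers on the tensor powers of $V$ are governed by the periplectic Brauer supercategory $\cB$, see \cite{Mo}, \cite{KT}. Ahmed, Grantcharov and Guay \cite{AGG1} constructed a quantization $U_q\fp(n)$ together with periplectic $q$-Brauer algebras, and Rui and Song \cite{RS} assembled the latter into a supercategory $\cB_q$.

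Neither explanation applies here: $\fp(n)$ has no quadratic Casimir element, and the algebras and categories involved are not semisimple for any $q$. A deformation of a non-semisimple algebra may well have smaller decomposition numbers than the algebra itself. To our knowledge, both the decomposition numbers of the periplectic $q$-Brauer algebras and the structure of the category of finite dimensional $U_q\fp(n)$-modules have remained unknown.

We show that nothing changes. Theorem~\ref{ThmIso} gives an isomorphism $\cB_q\cong\cB$ for every $q$ which is not a root of unity, and Theorems~\ref{ThmEquiv} and~\ref{ThmU} give the equivalences of representation categories.

The isomorphism fixes cups and caps. It sends the quantum crossing to a combination of the three Brauer diagrams on two strands, whose coefficients are functions of the Jucys--Murphy elements. These elements are the images of the dots in the affine VW supercategory, and we verify the relations there. The advantage is that different diagrams then have different supports as modules over the dots. This reduces the braid relation to the comparison of a single coefficient.

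The isomorphism respects the addition of a strand on the right, and this is the only compatibility with tensor products that we use. It suffices for the passage to representations because a high tensor power of $V$ is projective up to a summand of exponentially small relative dimension.

\subsection*{Relation to earlier work}
The closest results are the following. The centralizer of $U_q\fp(n)$ on tensor space was identified over $\C(q)$ in \cite{AGG1}. Highest weight modules, their classical limits, and the second and third tensor powers were studied in \cite{AGG2}. In \cite{RS} one finds a basis theorem for $\cB_q$, its standard modules and Jucys--Murphy elements, the classification of its blocks, and the proposal to use $\cB_q$ for the study of $U_q\fp(n)$-modules. A quantization of the affine VW supercategory appears in \cite{BSc}; we do not need it.

From the classical theory we use the basis theorem for the affine VW supercategory \cite{VW} (see also \cite{CP}), the first fundamental theorem \cite{DLZ}, and the classification of tensor ideals \cite{Co2}. Comparing a Hecke algebra with its degenerate version after completion is an idea of Lusztig \cite{Lu}, see also \cite{BK}; modulo cups and caps our formula is of his type. The leading term argument in Lemma~\ref{LemBraid} is a variant of the one by which the centralizer of the dots is found in \cite[Section 5]{VW}. The growth of the non-projective part of tensor powers was studied for finite groups in \cite{BSy}.

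\subsection*{Outline}
Section~\ref{SecDef} contains the definitions and the statements. In Section~\ref{SecCompl} we complete the affine VW supercategory. In Section~\ref{SecCross} we construct the quantum crossing and prove Theorem~\ref{ThmIso}. Section~\ref{SecRep} treats representations.

\section{Definitions and main results}\label{SecDef}

\subsection{Conventions}
Let $[k]=(q^k-q^{-k})/(q-q^{-1})$, and put
\[
\Lambda=\C[q^{\pm1}]\big[\,[k]^{-1}: k\ge1\,\big],\qquad z=q^{-1}-q .
\]
The ring $\Lambda$ is a domain which can be specialized at $q=1$. Throughout, $K$ is a field containing $\C$, with an element $q\in K^\times$ which is not a root of unity. It is thus a $\Lambda$-algebra. The main cases are $K=\C$ and $K=\C(q)$.

We use strict monoidal supercategories as in \cite{BE}. In particular, two odd morphisms on disjoint strands anticommute. The objects of all our diagram categories are the nonnegative integers. For a morphism $A$ we write $A_i$ for $A$ with $i-1$ identity strands on its left and the appropriate number on its right.

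\subsection{The supercategories $\cB_q$ and $\cB$}
The \emph{periplectic $q$-Brauer supercategory} $\cB_q$, over $\Lambda$ or over $K$, is the strict monoidal supercategory generated by an even morphism $T:2\to2$ and odd morphisms $b:2\to0$ and $b^*:0\to2$, with the relations
\begin{enumerate}[(R1)]
\item $T^2=zT+1$ \ and \ $T_1T_2T_1=T_2T_1T_2$;
\item $b_1b_2^*=-1$, \ $b_2b_1^*=1$ \ and \ $bb^*=0$;
\item $Tb^*=-qb^*$ \ and \ $T_2b_1^*=T_1^{-1}b_2^*$.
\end{enumerate}
This is the category of \cite{RS}, whose positive crossing, cap and cup are $-T$, $-b$ and $b^*$. Its endomorphism algebras are the periplectic $q$-Brauer algebras.

Putting $q=1$ in the relations and writing $s$ for $T$ defines the \emph{periplectic Brauer supercategory} $\cB$. It is defined over $\C$, and we extend scalars without changing the notation. Over $K$, both $\Hom_{\cB_q}(a,c)$ and $\Hom_{\cB}(a,c)$ have a basis indexed by the perfect matchings of $a+c$ points, by \cite[Section 4]{RS} and \cite{KT}.

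\begin{theorem}\label{ThmIso}
There is an isomorphism of $K$-linear supercategories $F:\cB_q\to\cB$ which fixes all objects and all $b_i,b_i^*$, and satisfies $F(A\otimes1)=F(A)\otimes1$. In particular, the periplectic $q$-Brauer algebras are isomorphic to the periplectic Brauer algebras.
\end{theorem}

\subsection{The quantum supergroup}\label{SecQG}
Fix $n\ge1$. Let $P(n)$ be the periplectic supergroup over $K$, let $\cF_n$ be its supercategory of finite dimensional representations, and let $V\in\cF_n$ be the vector representation.

Let $W$ be a free supermodule of rank $n|n$, graded by $\Z^n$ with the same weights $\pm\varepsilon_1,\dots,\pm\varepsilon_n$ as $V$. By \cite[Section 5]{AGG1} and \cite[Section 3]{RS} there is a monoidal superfunctor $\omega_q$ from $\cB_q$ to $\Z^n$-graded supermodules with $\omega_q(1)=W$. The generators act by matrices over $\C[q^{\pm1}]$. At $q=1$, the morphism $-T$ becomes the superswap and $b$ becomes the odd form, so that we recover the usual functor $\omega_1:\cB\to\cF_n$. No further information on these matrices will be needed.

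The \emph{quantum periplectic supergroup} is given by the superbialgebra $O_q(P(n))$ generated by the matrix coefficients of $W$, subject to the condition that $\omega_q(T)$, $\omega_q(b)$ and $\omega_q(b^*)$ are morphisms of comodules. Let $\cF_{n,q}$ be its supercategory of finite dimensional comodules. Its objects are $\Z^n$-graded, and so have characters.

\begin{theorem}\label{ThmEquiv}
There is an equivalence of $K$-linear supercategories $G:\cF_n\to\cF_{n,q}$ such that $\ch G(M)=\ch M$ for all $M$. It satisfies $G\circ\omega_1\circ F\cong\omega_q$, and $G(M\otimes V)\cong G(M)\otimes W$ naturally in $M$.
\end{theorem}

\subsection{The quantized enveloping superalgebra}
Now let $K=\C(q)$. The superalgebra $U_q\fp(n)$ of \cite{AGG1} has generators $t_{ij}$ and $t_{ii}^{-1}$, subject to RTT relations. It acts on each $W^{\otimes r}$, and $\omega_q$ takes values in its modules. A \emph{weight module} is a supermodule which is the direct sum, over $\mu\in\Z^n$, of the subspaces on which $t_{ii}=q^{\mu_i}$ for $1\le i\le n$.

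\begin{theorem}\label{ThmU}
The supercategory of all finite dimensional weight modules over $U_q\fp(n)$ is equivalent to $\cF_{n,q}$, and hence to $\cF_n$, by a functor which preserves characters.
\end{theorem}

The classical results can now be carried over.

\begin{corollary}\label{CorMain}
Let $q\in K^\times$ be not a root of unity.
\begin{enumerate}[(a)]
\item The multiplicities of simple modules in standard modules over the periplectic $q$-Brauer algebras equal those for the periplectic Brauer algebras, which are computed in \cite{CE}.
\item The functor $\omega_q:\cB_q\to\cF_{n,q}$ is full. Its kernel is $F^{-1}(\ker\omega_1)$, where $\ker\omega_1$ is the ideal described in \cite[Theorem 7.3.1]{Co2}.
\item The characters of simple and projective objects, the composition multiplicities of projective objects, the Ext groups between simple objects and the blocks of $\cF_{n,q}$ are those of $\cF_n$ (for which see \cite{Tr}, \cite{Co1}).
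\end{enumerate}
\end{corollary}

\begin{remark}
Theorem~\ref{ThmIso} fails at every root of unity $q\neq\pm1$. Indeed, the quotient of $\End_{\cB_q}(r)$ by the morphisms factoring through smaller objects is the Hecke algebra, which is then not semisimple for large $r$. We do not claim that $F$ or $G$ is monoidal.
\end{remark}

\section{A completion of the affine VW supercategory}\label{SecCompl}

In this section and the next the ground ring is $\Lambda$, unless stated otherwise.

\subsection{Dotted diagrams}
Put $e=b^*b$. The \emph{affine VW supercategory} $\cA$ is obtained from $\cB$ by adjoining an even morphism $y:1\to1$, the dot, with the relations $y_2=sy_1s+s+e$ and $by_2=b(y_1+1)$. By \cite[Section 2.1]{VW} we have
\begin{gather}
y_2s-sy_1=1+e,\qquad sy_2-y_1s=1-e,\label{slide}\\
y_2b^*=(y_1-1)b^*,\qquad bs=b,\qquad by_1^ky_2^lb^*=0\quad(k,l\ge0).\label{loops}
\end{gather}

We regard $\Hom_\cA(a,c)$ as a module over the polynomial ring in the \emph{boundary variables} $y_1,\dots,y_a,y_1',\dots,y_c'$. The action is written with a centred dot:
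\[
y_i\cdot A=Ay_i,\qquad y_i'\cdot A=y_iA .
\]
For each perfect matching of the boundary points fix a normal diagram $d$ in the sense of \cite{VW}. In such a diagram no string crosses itself, and two strings cross at most once. Let $\Lambda[d]$ be the polynomial ring in one boundary variable for each string of $d$: the left end of each cup or cap, and the bottom end of each through string. The basis theorem \cite[Theorem 2]{VW} states that
\begin{equation}\label{basis}
\Hom_\cA(a,c)=\bigoplus_d\Lambda[d]\cdot d,\qquad\text{each summand being free of rank one.}
\end{equation}
Moreover, every undotted diagram is either zero or, up to sign, the normal diagram with the same matching \cite[Section 2.2]{VW}.

\subsection{The filtration by crossings}
Let $\crs(d)$ be the number of crossings of $d$. No diagram with the same matching has fewer. Let $H_j\subseteq\Hom_\cA(a,c)$ be the sum of the terms of \eqref{basis} with $\crs(d)\le j$.

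\begin{lemma}\label{LemFilt}
Each $H_j$ is stable under all boundary variables. If $t,t_0$ are the variables at the two ends of a string of $d$, then $(t-t_0-k)\cdot d\in H_{\crs(d)-1}$ for some $k\in\Z$.
\end{lemma}

\begin{proof}
Slide a dot from one end of the string to the other. Passing a cup or a cap adds $\pm d$. By \eqref{slide}, passing a crossing adds undotted diagrams with $\crs(d)-1$ crossings, and these lie in $H_{\crs(d)-1}$. This proves the second claim. The first follows from it by induction on $j$.
\end{proof}

\subsection{The completion}
Let $p_N(t)=\prod_{|k|\le N}(t-k)^N$. We give $\Lambda[t_1,\dots,t_m]$ the topology defined by the ideals $(p_N(t_1),\dots,p_N(t_m))$. Its completion is
\[
\cO_m=\prod_{k\in\Z^m}\Lambda[[t_1-k_1,\dots,t_m-k_m]].
\]
We refer to the elements of $\cO_m$ as functions. A function is a unit if and only if its values at all $k\in\Z^m$ are units. A nonzero affine linear form with integer coefficients is not a zero divisor, and substitution of such forms for the variables is continuous. So is the divided difference $\psi\mapsto(\psi(t)-\psi(t'))/(t-t')$, since it maps $(p_N^2)$ into $(p_N(t),p_N(t'))$.

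Through \eqref{basis} the morphism spaces of $\cA$ acquire a topology. On a tensor product $M\otimes M'$ we use the submodules $M_0\otimes M'+M\otimes M_0'$, with $M_0$ and $M_0'$ open. Tensor products of continuous linear maps are then continuous.

\begin{lemma}\label{LemCont}
Composition and tensor product in $\cA$ are continuous maps on the tensor products of the morphism spaces.
\end{lemma}

\begin{proof}
\emph{Step 1: the action of the boundary variables is continuous.} We prove this for $H_j$ by induction on $j$, one variable $t$ at a time. Let $\crs(d)=j$ and $p\in\Lambda[d]$. If $t\in\Lambda[d]$, it acts on $\Lambda[d]\cdot d$ by multiplication. Otherwise let $t_0\in\Lambda[d]$ be at the other end of its string, and let $A=(t-t_0-k)\cdot d\in H_{j-1}$ be as in Lemma~\ref{LemFilt}. Then
\begin{equation}\label{move}
\psi(t)p\cdot d=\psi(t_0+k)p\cdot d+\frac{\psi(t)-\psi(t_0+k)}{t-t_0-k}\,p\cdot A,
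\end{equation}
which is continuous in $\psi\otimes p$ by induction.

\emph{Step 2: left composition with $b_i^*$, $b_i$ and $s_i$ is continuous.} It is enough to show that the composite with $\psi\cdot d$ depends continuously on the polynomial $\psi$ in the boundary variables. For $b_i^*$ this follows from Step 1, since $b_i^*$ commutes with the dots after renumbering.

For $b_i$ we use induction on $\crs(d)$. If the top points $i$ and $i+1$ are joined in $d$, then $d=\pm b_i^*d_0$ for some $d_0$, and the composite vanishes by \eqref{loops}. If they are not, we move their dots to the other ends of their strings as in \eqref{move}. This gives $\psi\cdot d=\tilde\psi\cdot d+A_\psi$, where $\tilde\psi$ does not involve $y_i',y_{i+1}'$, where $A_\psi\in H_{\crs(d)-1}$, and where both are continuous in $\psi$. As $b_i(\tilde\psi\cdot d)=\tilde\psi\cdot(b_id)$ after renumbering, the claim follows.

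For $s_i$, relations \eqref{slide} give
\[
s\,\psi(y_1,y_2)=\psi(y_2,y_1)\,s+\psi_1\cdot1+\psi_2\cdot e,
\]
where $\psi_1,\psi_2$ are linear combinations of divided differences of $\psi$ in the four boundary variables. To compose with the last term is to act by the bottom variables, apply $b_i$, apply $b_i^*$, and act by the top variables. All these operations are already known to be continuous.

\emph{Step 3.} Left composition with $p\cdot d$ consists of the action of the bottom variables of $p$, a fixed sequence of the generators from Step 2, and the action of the top variables of $p$. Hence composition is continuous. For the tensor product use $(p\cdot d)\otimes(p'\cdot d')=pp'\cdot(d\otimes d')$ and Step 1.
\end{proof}

Completing the morphism spaces therefore gives a strict monoidal supercategory $\hA$. The space $\Hom_{\hA}(a,c)$ is a module over $\cO_{a+c}$. Both \eqref{basis} and Lemma~\ref{LemFilt} remain true, with $\Lambda[d]$ replaced by its completion $\cO[d]$ and $H_j$ by its closure $\widehat H_j$.

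\subsection{The functor to $\cB$}
There is a superfunctor $\pi:\cA\to\cB$ which is the identity on $\cB$, kills the dot on the leftmost strand, and satisfies $\pi(A\otimes1)=\pi(A)\otimes1$, see \cite[Section 3.4]{VW}. The elements $\pi(y_i)$ are the Jucys--Murphy elements.

In $\End_\cA(2)$ put $u=y_2-y_1$ and $\phi=su-1$. From \eqref{slide} we get $su+us=2$, and hence
\begin{equation}\label{inter}
\phi u=-u\phi,\qquad \phi^2=1-u^2,\qquad y_1\phi=\phi y_2+e .
\end{equation}

\begin{lemma}\label{LemPi}
The functor $\pi$ extends by continuity to $\pi:\hA\to\cB$, where $\cB$ is discrete.
\end{lemma}

\begin{proof}
We need $p_N(\pi(y_i))=0$ in $\End_\cB(r)$ for large $N$. This says that, over $\C$, the eigenvalues of $\pi(y_i)$ are integers. The fact is known \cite[Section 6]{Co1}, and here is a short proof. It holds for $i=1$. Suppose it holds for $i$, and let $v$ be a common eigenvector of $\pi(y_i)$ and $\pi(y_{i+1})$ with eigenvalues $k\in\Z$ and $\lambda\notin\Z$. Since $e(u-1)=0$, we have $e_iv=0$. By \eqref{inter}, $\pi(\phi_i)v$ lies in the $\lambda$-eigenspace of $\pi(y_i)$, so it is zero. Thus $1-(\lambda-k)^2=0$, a contradiction.
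\end{proof}

\section{The quantum crossing}\label{SecCross}

We now find an element of $\End_{\hA}(2)$ which, together with $b$ and $b^*$, satisfies (R1)--(R3).

\subsection{Some functions of one variable}
Define $Y,x\in\cO_1$ by
\[
Y(k+\xi)=q^{-2k}\exp(z\xi)\quad(k\in\Z),\qquad x(t)=\frac{Y(t)-1}{z}.
\]
Here $\xi$ is a formal variable. The division by $z$ is possible, and $x(k)=q^{-k}[k]$. The function $x(t)/t$ has the value $1$ at $0$ and the value $q^{-k}[k]/k$ at $k\ne0$. It is therefore a unit, and we let $\kappa(t)=t/x(t)$ be its inverse. From $Y(t+t')=Y(t)Y(t')$ we obtain
\begin{gather}
\kappa(-t)=Y(t)\kappa(t)=\kappa(t)+zt,\qquad \kappa(0)=1,\qquad\kappa(\pm1)=q^{\pm1},\label{kappa}\\
x(t')-x(t)=Y(t)\,\frac{t'-t}{\kappa(t'-t)}.\label{xdiff}
\end{gather}

\begin{lemma}\label{LemF}
There is a unit $f\in\cO_1$, specializing to $1$ at $q=1$, such that
\[
f(0)=f(1)=1,\qquad f(1-t)=f(t),\qquad (t^2-1)f(t)f(-t)=t^2-\kappa(t)\kappa(-t).
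\]
\end{lemma}

\begin{proof}
Consider the unit $\theta(t)=\kappa(t)^2/\big(\kappa(t-1)\kappa(t+1)\big)$. Multiplying the identity $x(t-1)x(t+1)=x(t)^2-Y(t)$ by $\kappa(t)^2$ gives
\[
(t^2-1)\theta(t)=t^2-\kappa(t)\kappa(-t).
\]
In particular $\theta$ is even and $\theta(0)=1$. Write $f_k(\xi)=f(k+\xi)$, and similarly for $\theta$. We have to solve
\[
f_k(\xi)=f_{1-k}(-\xi)\quad(k\ge1),\qquad f_k(\xi)f_{-k}(-\xi)=\theta_k(\xi)\quad(k\ge0).
\]
Let $f_0$ be the square root of $\theta_0$ with constant term $1$; it is even. The remaining equations define the units $f_1,f_{-1},f_2,f_{-2},\dots$ one after the other. At $q=1$ we have $\kappa=\theta=1$, and so $f=1$.
\end{proof}

\subsection{Rotation}
For $A\in\End_{\hA}(2)$ put $\rho(A)=-b_1A_2b_3^*$. The snake relations in (R2) and the sign rule give
\begin{equation}\label{rot}
\rho(A)_2\,b_1^*=A_1b_2^*,\qquad b_2\,\rho(A)_1=b_1A_2,
\end{equation}
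and either equation determines $\rho(A)$. Hence
\begin{equation}\label{rot1}
\rho(s)=s,\qquad\rho(1)=e,\qquad\rho(e)=-1 .
\end{equation}
Moving dots around the cup and the cap, we find for $\psi\in\cO_4$ that
\begin{equation}\label{rot2}
\rho\big(\psi(y_1,y_2,y_1',y_2')\cdot A\big)=\psi(y_2,\,y_2'+1,\,y_1+1,\,y_1')\cdot\rho(A).
\end{equation}

\subsection{The construction}
Besides $u=y_2-y_1$ we use the linear forms $\alpha=y_2'-y_1$ and $\beta=y_2-y_1'$ in the boundary variables. They act on the three diagrams as follows:
\begin{equation}\label{three}
\begin{gathered}
\alpha\cdot s=1+e,\qquad \beta\cdot s=1-e,\\
\alpha\cdot1=\beta\cdot1=u\cdot1,\qquad u\cdot e=e,\qquad \beta\cdot e=-\alpha\cdot e .
\end{gathered}
\end{equation}
Define
\begin{equation}\label{defT}
T=f(u)\cdot s+g(u)\cdot1+h(\alpha)\cdot e,\qquad\text{where}\quad
g(t)=\frac{\kappa(-t)-f(t)}{t},\quad h(t)=\frac{\kappa(t)-1}{t}.
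\end{equation}
Both numerators vanish at $0$, so $g,h\in\cO_1$. At $q=1$ we have $T=s$. Until the end of Section~\ref{SecBraid}, the letter $T$ denotes the element \eqref{defT}. We write $x_i=x(y_i)$ and $Y_i=Y(y_i)$.

\begin{lemma}[Relations on two strands]\label{LemTwo}
The following hold in $\hA$.
\begin{enumerate}[(a)]
\item $Tb^*=-qb^*$.
\item $T^2=zT+1$.
\item $\rho(T)=T+ze$. Consequently $\rho(T^{-1})=T$, that is, $T_2b_1^*=T_1^{-1}b_2^*$.
\item $x_2T-Tx_1=Y_2+eY_1$ \ and \ $Tx_2-x_1T=Y_2-eY_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $T=T_0+E$, with $T_0=sf(u)+g(u)$ and $E=h(\alpha)\cdot e$.

(a) Let $v=y_1^kb^*$ and $w=by_1^k$. Then $uv=-v$ and $wu=w$, and $ev=0=we$ by \eqref{loops}. Induction on $k$, using \eqref{slide}, gives $sv=-v$ and $ws=w$. Therefore
\[
T_0v=(g(-1)-f(-1))v=-qv,\qquad wT_0=(f(1)+g(1))w=q^{-1}w .
\]
As $Eb^*=0$, this proves (a).

(b) The element $E$ is a limit of linear combinations of products $vw$ as above. So $T_0E=-qE$, $ET_0=q^{-1}E$ and $E^2=0$. It follows that $T^2-zT-1=T_0^2-zT_0-1$. Now
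\[
uT_0=-\phi f(u)+\kappa(-u),\qquad (T_0-z)u=\phi f(u)+\kappa(u).
\]
By \eqref{inter} we have $\kappa(-u)\phi=\phi\kappa(u)$ and $(\phi f(u))^2=(1-u^2)f(u)f(-u)$. Hence
\[
u(T_0^2-zT_0-1)u=(u^2-1)f(u)f(-u)+\kappa(u)\kappa(-u)-u^2=0
\]
by Lemma~\ref{LemF}. Left and right multiplication by $u$ are injective on $\End_{\hA}(2)$, since they act on each summand of the associated graded module of Lemma~\ref{LemFilt} by a nonzero affine linear form. This proves (b).

(c) The substitution in \eqref{rot2} sends $u$ to $\alpha+1-u$ and $\alpha$ to $-\beta$. By \eqref{rot1} and \eqref{three},
\[
\rho(T)=f(\alpha+1-u)\cdot s+g(\alpha)\cdot e-h(-u)\cdot1 .
\]
Write $f(\alpha+1-u)=f(1-u)+\alpha\psi$ with $\psi\in\cO_4$. Then \eqref{three} and Lemma~\ref{LemF} give
\[
f(\alpha+1-u)\cdot s=f(u)\cdot s+\psi\cdot(1+e)=f(u)\cdot s+\frac{1-f(u)}{u}\cdot1+\frac{f(\alpha)-1}{\alpha}\cdot e .
\]
The coefficient of $1$ in $\rho(T)$ is thus $(1-f(u))/u-h(-u)=g(u)$. The coefficient of $e$ is $(\kappa(-\alpha)-1)/\alpha$, which is $h(\alpha)+z$ by \eqref{kappa}. So $\rho(T)=T+ze$. The rest follows from $T^{-1}=T-z$, \eqref{rot1} and \eqref{rot}.

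(d) From \eqref{three} we get
\[
\alpha\cdot T=\kappa(-u)\cdot1+\kappa(\alpha)\cdot e,\qquad
\beta\cdot T=\kappa(-u)\cdot1-\kappa(-\beta)\cdot e .
\]
Multiply the first equation by $Y(y_1)/\kappa(\alpha)$ and the second by $Y(y_1')/\kappa(\beta)$. By \eqref{xdiff} the left hand sides become $x_2T-Tx_1$ and $Tx_2-x_1T$. By \eqref{kappa} and \eqref{three} the right hand sides become $Y_2+eY_1$ and $Y_2-eY_2$.
\end{proof}

\subsection{The braid relation}\label{SecBraid}
Put $S=T+ze$ and $S'=T^{-1}+ze$. By Lemma~\ref{LemTwo}(c) and \eqref{rot1}, rotation permutes four crossings cyclically:
\begin{equation}\label{cycle}
\rho:\quad T^{-1}\mapsto T\mapsto S\mapsto S'\mapsto T^{-1}.
\end{equation}
Multiplying the equations of Lemma~\ref{LemTwo}(d) by $z$ gives
\begin{equation}\label{Ypass}
Y_2T^{-1}=SY_1,\qquad S'Y_2=Y_1T .
\end{equation}

\begin{lemma}\label{LemBraid}
The element $D=T_1T_2T_1-T_2T_1T_2$ of $\End_{\hA}(3)$ is zero.
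\end{lemma}

\begin{proof}
\emph{Step 1: other expressions for $D$.} Consider the trilinear map
\[
\Delta(A,B,C)=A_1B_2C_1-C_2B_1A_2
\]
on $\End_{\hA}(2)$. Clearly $\Delta(1,B,B)$, $\Delta(B,B,1)$ and $\Delta(T^{-1},1,T)$ vanish. By \eqref{rot} and \eqref{cycle} we also have
\begin{align*}
\Delta(T^{-1},e,T)&=(T_1^{-1}b_2^*)(b_2T_1)-(T_2b_1^*)(b_1T_2^{-1})=0,\\
\Delta(T^{-1},S,e)&=T_1^{-1}(S_2b_1^*)b_1-b_2^*(b_2S_1)T_2^{-1}=b_2^*b_1-b_2^*b_1=0,\\
\Delta(e,S',T)&=b_1^*(b_1S_2')T_1-T_2(S_1'b_2^*)b_2=b_1^*b_2-b_1^*b_2=0.
\end{align*}
The four crossings in \eqref{cycle} differ by linear combinations of $1$ and $e$. Hence $D=\Delta(T^{-1},T,T)=\Delta(T^{-1},B,T)$ for each of the four crossings $B$. Taking $B=T^{-1},S,S'$ in turn and using the identities above once more, we get
\begin{equation}\label{Dforms}
D=\Delta(T^{-1},T^{-1},T^{-1})=\Delta(T^{-1},S,S)=\Delta(S',S',T).
\end{equation}

\emph{Step 2: dots pass through $D$.} By \eqref{Ypass},
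\[
Y_3T_2^{-1}T_1^{-1}=S_2S_1Y_1,\qquad S_1'S_2'Y_3=Y_1T_1T_2 .
\]
Every $A_1$ commutes with $Y_3$, and every $A_2$ commutes with $Y_1$. So
\[
Y_3\,\Delta(T^{-1},T^{-1},T^{-1})=\Delta(T^{-1},S,S)\,Y_1,\qquad
\Delta(S',S',T)\,Y_3=Y_1\,\Delta(T,T,T).
\]
By \eqref{Dforms} this says that $Y_3D=DY_1$ and $DY_3=Y_1D$. Now $Y(t')-Y(t)$ is a unit times $z(t'-t)$ by \eqref{xdiff}, and the morphism spaces of $\hA$ have no $\Lambda$-torsion. Therefore
\begin{equation}\label{killed}
(y_3'-y_1)\cdot D=0=(y_1'-y_3)\cdot D .
\end{equation}

\emph{Step 3: the leading term.} Suppose $D\ne0$. Expand $D=\sum_d\psi_d\cdot d$ with $\psi_d\in\cO[d]$, and choose $d$ with $\psi_d\neq0$ and $\crs(d)$ maximal. By Lemma~\ref{LemFilt}, the two forms in \eqref{killed} act on the summand $\cO[d]$ of the associated graded module as affine linear forms with integer coefficients, and these must kill $\psi_d$. Such a form is nonconstant unless its two boundary points lie on one string. So $d$ joins the bottom points $1,3$ to the top points $3,1$ respectively. Thus $d=s_1s_2s_1$, the only normal diagram with three crossings.

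It remains to show that $D\in\widehat H_2$. By Lemma~\ref{LemFilt}, $\Hom_\cA(1,3)$ is spanned by diagrams with dots only at the top, and $\Hom_\cA(3,1)$ by diagrams with dots only at the bottom. Hence the closed ideal of $\End_{\hA}(3)$ generated by $e_1$ and $e_2$ lies in $\widehat H_2$. Modulo this ideal, \eqref{slide} are the relations of the degenerate affine Hecke algebra. Moving all functions to the right, we see that $T_1T_2T_1$ and $T_2T_1T_2$ are both congruent to
\[
s_1s_2s_1\,f(y_2-y_1)f(y_3-y_1)f(y_3-y_2)
\]
modulo $\widehat H_2$. So $\psi_d=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{ThmIso}}
By Lemmas~\ref{LemTwo} and~\ref{LemBraid} there is a monoidal superfunctor $\cB_q\to\hA$ which fixes $b$ and $b^*$ and sends the crossing to \eqref{defT}. Let $F:\cB_q\to\cB$ be its composite with $\pi$. Then $F(A\otimes1)=F(A)\otimes1$.

\begin{proposition}\label{PropSurj}
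Over $\Lambda$, the functor $F$ is surjective on morphisms, and it specializes to the identity at $q=1$.
\end{proposition}

\begin{proof}
The second claim holds because $T=s$ at $q=1$. For the first, we omit $\pi$ from the notation. The image of $F$ contains $b_i$, $b_i^*$, $e_i$ and $T_i$. We have $x_1=0$, and Lemma~\ref{LemTwo}(d) can be rewritten as
\[
x_{i+1}=\big((T_i+ze_i)x_i+1+e_i\big)T_i .
\]
So the image contains every $x_i$.

By \eqref{xdiff}, the differences $x(k)-x(l)$ for distinct integers $k,l$ are units, and so are the derivatives $x'(k)=Y(k)$. Hence $x(t)$ generates the $\Lambda$-algebra $\Lambda[t]/(p_N)$ for every $N$. It follows that $y_i$ is a polynomial in $x_i$, and lies in the image.

In $\End_\cB(r)$ every function of the dots acts as a polynomial. Since $f$ is a unit, we can solve \eqref{defT} for $s$, and conclude that $s_i$ lies in the image. The morphisms $s_i$, $b_i$ and $b_i^*$ generate $\cB$.
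\end{proof}

After extending scalars to $K$, the functor $F$ gives surjections between spaces of the same finite dimension. This proves Theorem~\ref{ThmIso}.\qed

\section{Representations}\label{SecRep}

\subsection{Results on $P(n)$}
Let $\cT\subset\cF_n$ be the full subcategory of direct summands of finite sums of the $V^{\otimes r}$ and their parity shifts. We use the following facts. They are proved over $\C$, and pass to $K$ by extension of scalars.
\begin{enumerate}[(P1)]
\item The functor $\omega_1:\cB\to\cF_n$ is full \cite[Section 4]{DLZ}.
\item The kernel of $\omega_1$ is spanned by the morphisms $A\epsilon A'$, where $\epsilon\in\End_\cB(r)$ is an idempotent defined over $\C$ with $\omega_1(\epsilon)=0$ \cite[Theorem 7.3.1]{Co2}.
\item The category $\cF_n$ has enough projective objects, and the tensor product of a projective object with any object is projective. All projective objects lie in $\cT$ \cite[Lemma 8.3.2]{Co1}.
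\end{enumerate}
Some references let $s$, rather than $-s$, act as the superswap. This amounts to shifting the parity of $V$, and does not affect these statements.

\subsection{A functor on tensor modules}

\begin{lemma}\label{LemG0}
There is a superfunctor $G_0$ from $\cT$ to $\Z^n$-graded superspaces over $K$ such that $G_0\circ\omega_1\circ F=\omega_q$. It satisfies $\ch G_0(X)=\ch X$, and $G_0(X\otimes V)\cong G_0(X)\otimes W$ naturally in $X$.
\end{lemma}

\begin{proof}
We first work over $\Lambda$. By Theorem~\ref{ThmIso} for $\C(q)$, the kernel of $F$ is torsion, so $\omega_q$ vanishes on it. By Proposition~\ref{PropSurj}, $\omega_q=\omega'\circ F$ for a superfunctor $\omega'$ on $\cB$ which specializes to $\omega_1$ at $q=1$. It satisfies $\omega'(A\otimes1)=\omega'(A)\otimes1$.

Let $\epsilon\in\End_\cB(r)$ be an idempotent defined over $\C$. Each weight space of the image of $\omega'(\epsilon)$ is a finitely generated projective module over the domain $\Lambda$. Its dimension is therefore the same in all specializations. So, over $K$, the images of $\omega'(\epsilon)$ and $\omega_1(\epsilon)$ have the same character.

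In particular $\omega'$ kills $\ker\omega_1$, by (P2). By (P1) it descends to the full subcategory of the $V^{\otimes r}$, and then it extends to $\cT$. Up to isomorphism and parity, every indecomposable object of $\cT$ is the image of some $\omega_1(\epsilon)$, which gives the claim on characters. The last claim follows from $\omega'(A\otimes1)=\omega'(A)\otimes1$.
\end{proof}

\subsection{Extension to all modules}
By (P3) there is a right exact superfunctor $G$ on $\cF_n$ which agrees with $G_0$ on projective objects. Explicitly, $G(M)$ is the cokernel of $G_0(P')\to G_0(P)$ for a projective presentation $P'\to P\to M\to0$. There is a natural map $\eta_X:G(X)\to G_0(X)$ for $X\in\cT$, which is an isomorphism for projective $X$. The functor $-\otimes V$ preserves projective presentations. We thus obtain natural isomorphisms
\begin{equation}\label{GV}
G(M\otimes V)\cong G(M)\otimes W,
\end{equation}
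compatible under $\eta$ with those of Lemma~\ref{LemG0}.

\begin{lemma}\label{LemExact}
The functor $G$ preserves characters, and is exact and faithful. The map $\eta_X$ is an isomorphism for every $X\in\cT$.
\end{lemma}

\begin{proof}
By (P3) we can write $V^{\otimes r}=Q\oplus N$ for some $r\geq 1$, with $Q\ne0$ projective. Then $\dim N<(2n)^r$, and $V^{\otimes rk}=Q_k\oplus N^{\otimes k}$ with $Q_k$ projective.

Let $M\in\cF_n$, and choose a surjection $P\to M$ with $P$ projective. Since $G$ is right exact and preserves the characters of projective objects,
\begin{equation}\label{small}
\dim G(M\otimes N^{\otimes k})\le\dim G(P\otimes N^{\otimes k})=\dim P\,(\dim N)^k .
\end{equation}
As $M\otimes Q_k$ is projective, \eqref{GV} gives
\[
(\ch G(M)-\ch M)(\ch V)^{rk}=\ch G(M\otimes N^{\otimes k})-\ch(M\otimes N^{\otimes k}).
\]
Regard the characters as functions on the compact torus $(S^1)^n$. By \eqref{small}, the right hand side has absolute value at most $2\dim P\,(\dim N)^k$. On a neighbourhood of the identity we have $|\ch V|^r>\dim N$. Letting $k\to\infty$ shows that the Laurent polynomial $\ch G(M)-\ch M$ vanishes on this neighbourhood, so it is zero. A right exact functor which preserves dimensions is exact and faithful.

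Now let $M\in\cT$. By \eqref{GV} and \eqref{small},
\[
(2n)^{rk}\dim\ker\eta_M=\dim\ker\eta_{M\otimes N^{\otimes k}}\le\dim P\,(\dim N)^k
\]
for all $k$. Hence $\eta_M$ is injective, and it is bijective by comparing dimensions.
\end{proof}

\subsection{Proof of Theorem~\ref{ThmEquiv}}
By its definition, the coalgebra $O_q(P(n))$ is the quotient of $\bigoplus_r\End(W^{\otimes r})^*$ by the relations which make all $\omega_q(A)$ morphisms of comodules. Its dual is thus the superalgebra
\[
\mathcal E_q=\End(\omega_q)\subseteq\prod_{r\ge0}\End(W^{\otimes r})
\]
of natural endomorphisms of $\omega_q$, in the super sense. The objects of $\cF_{n,q}$ are the finite dimensional $\mathcal E_q$-supermodules on which the action factors through the image of $\mathcal E_q$ in a finite subproduct.

By Lemma~\ref{LemExact} and the reconstruction theorem \cite[Theorem 1.10.1]{EGNO}, $G$ induces an equivalence between $\cF_n$ and the finite dimensional continuous supermodules over $\End(G)$. (One applies the theorem to the category of even morphisms. This adjoins the parity operator to $\End(G)$.) Since $\eta$ is an isomorphism and $\omega_1\circ F$ is full, restriction to the objects $V^{\otimes r}$ gives a homomorphism $\End(G)\to\mathcal E_q$.

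We claim that it is an isomorphism of topological algebras. Every object of $\cF_n$ is a quotient of an object of $\cT$, so the map is injective and the two topologies agree. An element of $\mathcal E_q$ extends to an endomorphism of $G_0$. Its restriction to the projective objects extends to an endomorphism of the right exact functor $G$. By naturality with respect to a surjection from a projective object, this extension agrees with the given element on each $V^{\otimes r}$. This proves the claim.

So $G$ is an equivalence $\cF_n\to\cF_{n,q}$, with $G\circ\omega_1\circ F\cong\omega_q$. It preserves characters by Lemma~\ref{LemExact}. The map \eqref{GV} is a morphism of comodules when $M$ is a tensor power, and hence for every $M$ by naturality.\qed

\subsection{Proof of Theorem~\ref{ThmU}}
Let $K=\C(q)$, and let $R\supset\Lambda$ be the localization of $\C[q]$ at $q=1$. We recall the classical limit from \cite[Section 4]{AGG1}. Consider the elements
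\[
\tau_{ij}=\frac{t_{ij}}{q-q^{-1}}\quad(i\ne j),\qquad \tau_{ii}=\frac{t_{ii}-1}{q-1},
\]
omitting those which are zero or repeated by definition. The $\tau_{ij}$ with $i\neq j$ have nonzero weight. In these generators the RTT relations have degree at most two and coefficients in $R$. At $q=1$ they become the commutation relations of a basis of $\fp(n)$. The $\tau_{ij}$ act on $W^{\otimes r}$ by matrices over $R$, which specialize to the action of this basis on $V^{\otimes r}$. Let $U_R$ be the $R$-algebra generated by the $\tau_{ij}$.

The action on tensor powers gives a homomorphism $U_q\fp(n)\to\mathcal E_q$. It induces a functor from $\cF_{n,q}$ to weight modules, which preserves characters.

\emph{Step 1: this functor is fully faithful, and its image is closed under subquotients.} Let $X=\bigoplus_{r\le m}V^{\otimes r}$. It suffices to show that $U_q\fp(n)$ and $\mathcal E_q$ have the same image in $\End_K(G(X))$.

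The dimension of a finite dimensional superalgebra is determined by its category of supermodules together with the dimensions of the simple and the indecomposable projective ones. The supermodules over the image of $\mathcal E_q$ are the subquotients of sums of copies of $G(X)$ and its parity shift. Likewise, the supermodules over the image of $U(\fp(n))$ in $\End_K(X)$ are the subquotients of sums of copies of $X$ and its parity shift. By Theorem~\ref{ThmEquiv}, these two images have the same dimension. The image of $U_q\fp(n)$ has at least that dimension, because monomials in the $\tau_{ij}$ which act linearly independently at $q=1$ also do so over $K$. This proves Step 1.

\emph{Step 2: every finite dimensional weight module $M$ has a graded $U_R$-stable lattice.} Let $L_k\subset U_R$ be the $R$-span of the words of length at most $k$ in the $\tau_{ij}$, and fix an order on the generators. The relations show that $L_k$ is spanned by ordered monomials modulo $L_{k-1}+(q-1)L_k$. By Nakayama's lemma and induction, ordered monomials span $U_R$. For $i\ne j$ the element $\tau_{ij}$ is nilpotent on $M$, while $\tau_{ii}$ acts on weight vectors by scalars in $R$. So a homogeneous basis of weight vectors generates a $U_R$-module $M_R$ which is finitely generated over $R$. This is the required lattice.

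\emph{Step 3: $M$ lies in the image.} The reduction $\overline M=M_R/(q-1)M_R$ is a finite dimensional $\fp(n)$-module with integral weight decomposition, and so a representation of $P(n)$ over $\C$. Choose an even surjection $P\to\overline M$ with $P$ projective. By (P3), $P$ is a sum of parity shifts of images of idempotents $\omega_1(\epsilon)$. The images over $R$ of the idempotents $\omega'(\epsilon)$ from Lemma~\ref{LemG0} give a graded $U_R$-module $P_R$. It is free over $R$, it reduces to $P$, and $P_R\otimes_RK\in\cF_{n,q}$.

Suppose the surjection has been lifted to a graded homomorphism $P_R\to M_R/(q-1)^kM_R$. Pulling back $M_R/(q-1)^{k+1}M_R$ gives an extension
\[
0\to\overline M\to Z\to P_R\to0 .
\]
As $P_R$ is free over $R$, the quotient $Z/(q-1)Z$ is an extension of $P$ by $\overline M$ in the representations of $P(n)$. That extension splits, so there is a retraction $Z\to\overline M$. Hence the homomorphism lifts modulo $(q-1)^{k+1}$.

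Being a graded homomorphism $P_R\to M_R$ is a finite system of linear equations over the discrete valuation ring $R$. By the theory of elementary divisors, a solution modulo a sufficiently high power of $q-1$ agrees modulo $q-1$ with a true solution. We obtain a homomorphism $P_R\to M_R$, which is surjective by Nakayama's lemma. So $M$ is a quotient of $P_R\otimes_RK$, and lies in the image by Step 1.\qed

\subsection{Proof of Corollary~\ref{CorMain}}
Parts (b) and (c) follow from Theorem~\ref{ThmEquiv} and (P1). For (a), let $\overline{\Hom}(r,l)$ be the quotient of $\Hom(r,l)$ by the morphisms factoring through objects smaller than $r$. In both $\cB_q$ and $\cB$, the standard modules over $\End(l)$ are
\[
\overline{\Hom}(r,l)\otimes_{\overline{\Hom}(r,r)}S^\lambda ,
\]
where $S^\lambda$ is a Specht module for the Hecke algebra, respectively the symmetric group. The isomorphism $F$ identifies the quotients $\overline{\Hom}$. It is defined over $\Lambda$ and is the identity at $q=1$, so it matches each Specht module of the Hecke algebra with its specialization. Hence $F$ matches the standard modules with the same label, and (a) follows.\qed

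\end{document}
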